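\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{prb}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rep}{_{\mathrm{rep}}}
\newcommand{\sca}{_{\mathrm{sc}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Decomposing finite spreading sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argyros, Motakis and Sar\i\ proved that the norm of an infinite conditional spreading basis is equivalent to the maximum of a subsymmetric norm and a convex block homogeneous norm. It is shown here that this decomposition holds for finite sequences. The first $n$ terms of any 1-spreading sequence of length $3n$ decompose with constant $3$, which is optimal even for infinite sequences. For length $N>n$ the best constant is of order $N/(N-n)$, and for basic sequences no spare terms are needed. In particular, every finite 1-spreading bimonotone basis is uniformly equivalent to an initial segment of an infinite spreading sequence. For sequences that are only isomorphically spreading, length $n^{1+\e}$ suffices whereas length $n^{1+o(1/\log^*n)}$ does not.
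\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Spreading sequences owe their place in Banach space theory to A. Brunel and L. Sucheston \cite{BS1}, who showed that every bounded sequence has a subsequence that asymptotically behaves like one. Some of them, such as the summing basis of $c_0$ and the boundedly complete basis of James space, are conditional. The study of these began with the equal signs additive sequences of \cite{BS2} and was continued by D. Freeman, E. Odell, B. Sar\i\ and B. Zheng \cite{FOSZ}. Its central result is a decomposition theorem of S. A. Argyros, P. Motakis and B. Sar\i\ \cite{AMS}. The purpose of this paper is to remove from that theorem the assumption that the sequence is infinite, and to obtain optimal estimates.

Scalars are real, $\R^\infty$ stands for $c_{00}(\N)$, and for $n\le N$ we identify $\R^n$ with the span of the first $n$ unit vectors of $\R^N$. A seminorm $p$ on $\R^N$ is \emph{$K$-spreading} if
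\[
p\Big(\sum_i a_ie_{k_i}\Big)\le K\,p\Big(\sum_i a_ie_{l_i}\Big)
\]
for all scalars and all strictly increasing sequences of indices $(k_i)_i$ and $(l_i)_i$. A seminorm on $c_{00}(\N)$ is \emph{1-subsymmetric} if it is 1-spreading and invariant under changes of signs. It is \emph{1-convex block homogeneous} if $(e_i)_i$ is isometrically equivalent to each of its convex block sequences. According to \cite[Theorem 4.1]{AMS}, the norm $p$ of an infinite conditional 1-spreading basis satisfies
\[
\tfrac12\max\{u,z\}\le p\le 2\max\{u,z\},
\]
where $u$ is the subsymmetric norm of the differences $(e_{2i}-e_{2i-1})_i$ and $z$ is the convex block homogeneous norm obtained as the limit along longer and longer averages of the basis. The second norm needs infinitely many terms even to be defined. A finite sequence has room for long averages at a few places, but not at all places simultaneously.

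Say that $p$ is \emph{$C$-decomposable on $\R^n$} if there are a 1-subsymmetric seminorm $u$ and a 1-convex block homogeneous seminorm $z$, both on $c_{00}(\N)$, with
\[
\max\{u,z\}\le p\le C\max\{u,z\}\quad\text{on }\R^n.
\]
Let $C_K(n,N)$ be the infimum of those $C$ for which every $K$-spreading seminorm on $\R^N$ is $C$-decomposable on $\R^n$. Our main result is that a linear number of terms is as good as infinitely many. No basis or conditionality assumption is made.

\begin{thmA}\label{A}
Let $p$ be a 1-spreading seminorm on $\R^N$ and let $3n\le N$, where $n=N=\infty$ is allowed. Then there are a 1-subsymmetric seminorm $u$ and a 1-convex block homogeneous seminorm $z$ on $c_{00}(\N)$ so that
\[
\max\{u,z\}\le p\le z+2u\quad\text{on }\R^n.
\]
In particular, $C_1(n,N)\le3$. No constant smaller than $3$ works for all $n$, even for infinite bimonotone conditional 1-spreading bases.
\end{thmA}

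For $n=N=\infty$ this recovers the theorem of \cite{AMS}. In that case the estimate with constant $3$ is, after a rescaling, essentially contained in their proof, and only its optimality is new. The finite case requires a different method. It also gives the order of the best constant in the whole range.

\begin{thmA}\label{B}
For all $1\le n<N<\infty$,
\[
\frac14\cdot\frac{N}{N-n}\le C_1(n,N)\le 57\cdot\frac{N}{N-n}.
\]
\end{thmA}

For basic sequences the spare terms can be dispensed with altogether.

\begin{thmA}\label{C}
Let $N<\infty$ and let $p$ be a 1-spreading norm on $\R^N$ for which the projections onto intervals have norm at most $\kappa$. Then $p$ is $30\kappa$-decomposable on all of $\R^N$. In particular, $(e_i)_{i=1}^N$ is $30\kappa$-equivalent to an initial segment of an infinite 1-spreading sequence.
\end{thmA}

The last assertion may be viewed as a finite de Finetti theorem for norms; see \cite{DF} and \cite{K} for the probabilistic theory. Finite spreading sequences also appear in the work of D. Amir and V. D. Milman \cite{AM}, where they are used to produce unconditional sets. We know of no earlier decomposition or extension theorem for them.

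An infinite spreading basis can always be renormed to be 1-spreading (see \cite{FOSZ}, and \cite{AnM} for a recent general version). One therefore expects the above to hold for $K$-spreading sequences, with constants depending on $K$. This is false, however close $K$ is to one, and the length that is needed can be located up to an iterated logarithm in the exponent. Below, $\log^*n$ is the number of times $\log_2$ must be applied to $n$ to reach a number at most one.

\begin{thmA}\label{D}
Let $K>1$.
\begin{itemize}
\item[(i)] For every $\e>0$ we have $\sup\{C_K(n,N):N\ge n^{1+\e}\}<\infty$.
\item[(ii)] For every $C\ge1$ there is $c>0$ with the following property. For infinitely many $n$ there are $N\ge n^{1+c/\log^*n}$ and a bimonotone $K$-spreading norm on $\R^N$ that is not $C$-decomposable on $\R^n$.
\end{itemize}
\end{thmA}

As a consequence, finite $(1+\delta)$-spreading bases cannot be uniformly renormed to be 1-spreading (Corollary \ref{norenorm}).

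The proofs take place in the dual. To prove Theorem \ref{A} we enclose a given functional in a tube of maximal width and choose in that tube a path of least variation. Such a path is a version of the taut string, which is known to solve many minimization problems at once (see \cite{KSS}). Here it provides one functional that tolerates long averages wherever they are placed.

The paper is organized as follows. Section \ref{prelim} translates the problem to the dual. Theorem \ref{A} is proved in Section \ref{main}, and Theorems \ref{B} and \ref{C} in Section \ref{range}. The two parts of Theorem \ref{D} are proved in Sections \ref{iso} and \ref{example}, which can be read directly after Section \ref{prelim}.

\section{Preliminaries}\label{prelim}

In this section $p$ is a $K$-spreading seminorm on $\R^N$ and $n\le N$ is a fixed natural number. We write $[k]=\{1,\ldots,k\}$.

A \emph{word} is a finite sequence of real numbers, a \emph{subword} is a subsequence, and $(f,g)$ denotes concatenation. We write $\one_k$ for the word of $k$ ones and $f^{[\mu]}$ for the word in which each term of $f$ is repeated $\mu$ times. A \emph{run} is a maximal interval on which a word is constant. For a word $f$ of length $k\le N$ put
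\[
\|f\|=\sup\{\langle f,x\rangle: x\in\R^k,\ p(x)\le1\}\in[0,\infty].
\]
The words of length $k$ with $\|f\|\le1$ form a compact, convex and symmetric set that norms $p$ on $\R^k$. Two operations will be used constantly.
\begin{itemize}
\item \emph{Deletion.} Every subword of $f$ has norm at most $K\|f\|$.
\item \emph{Insertion.} Suppose that places for new terms are prescribed in $f$, the total length being at most $N$. Then their values can be chosen so that the new word has norm at most $K\|f\|$.
\end{itemize}
The first is immediate from the spreading property, and the second follows from it and the Hahn--Banach theorem. We have no control over the inserted values. In particular, inserting zeros may increase the norm.

A \emph{reparametrization} of $g$ is a word $g\circ\phi$ with $\phi$ non-decreasing. A \emph{scattering} of $h$ is a word obtained from $h$ by deleting terms, changing signs and inserting zeros. For words of arbitrary length define
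\begin{align*}
\|g\|\rep&=\sup\{\|g'\|: g'\text{ is a reparametrization of $g$ of length }n\},\\
\|h\|\sca&=\sup\{\|h'\|: h'\text{ is a scattering of $h$ of length }n\}.
\end{align*}
Both satisfy the triangle inequality. By convexity, $\|h\|\sca$ does not increase when the moduli of the terms of $h$ are decreased.

\begin{lem}\label{reduction}
Suppose that every word $f$ of length $n$ with $\|f\|\le1$ can be written as $g+h$ with $\|g\|\rep\le\alpha$ and $\|h\|\sca\le\beta$. Then there are a 1-subsymmetric seminorm $u$ and a 1-convex block homogeneous seminorm $z$ on $c_{00}(\N)$ with $\max\{u,z\}\le p\le\alpha z+\beta u$ on $\R^n$.
\end{lem}

\begin{proof}
Let $z(x)$ be the supremum of $\langle g',x\rangle$ over all reparametrizations $g'$ of words $g$ with $\|g\|\rep\le1$, where $g'$ is long enough to cover the support of $x$. Define $u(x)$ in the same way, using scatterings of words $h$ with $\|h\|\sca\le1$. The terms of all these words are bounded by $p(e_1)$, so $u$ and $z$ are finite. The required inequalities are immediate, $u$ is 1-subsymmetric, and $z$ is 1-spreading.

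If $(y_i)_i$ is a convex block sequence, then $\sum_ia_iy_i$ is a convex combination of vectors $\sum_ia_ie_{k_i}$ with $(k_i)_i$ increasing. Hence $z(\sum_ia_iy_i)\le z(\sum_ia_ie_i)$. The reverse inequality follows by using reparametrizations that are constant on the support of each $y_i$.
\end{proof}

\begin{lem}\label{differences}
Let $F=(a_1,b_1,\ldots,a_k,b_k)$ have length $2m$, where $a_i$ and $b_i$ are words of equal length for each $i$. Assume that $m\le n$ and $n+m\le N$. Let $G$ be a word of length $n$ consisting of the words $\theta_1(a_1-b_1),\ldots,\theta_k(a_k-b_k)$, where $|\theta_i|\le1$, in this order, with zeros before, between and after them. Then $\|G\|\le2K^2\|F\|$.

In particular, if all $a_i$ and $b_i$ are scalars, then $\|(a_i-b_i)_{i=1}^k\|\sca\le2K^3\|F\|$.
\end{lem}

\begin{proof}
By convexity we may assume that $\theta_i=\pm1$. Insert $n-m$ terms in $F$ at the places corresponding to the added zeros of $G$. Delete one suitably chosen member of each pair $a_i,b_i$, and then do the same with the other members instead. This gives two words of norm at most $K^2\|F\|$ whose difference is $G$. For the last statement, first delete the pairs that the scattering does not use.
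\end{proof}

\begin{rmk}\label{trivial}
If $n<N$, then $C_K(n,N)\le1+4nK^4$. Indeed, let $\|f\|\le1$ and put $g=f_1\one_n$. Lemma \ref{differences}, applied to each of the subwords $(f_1,f_i)$, gives $\|f-g\|\sca\le2nK^4$. Consequently $\|g\|\rep=\|g\|\le1+2nK^4$.
\end{rmk}

\section{Decomposing finite 1-spreading norms}\label{main}

Throughout this section $K=1$. Theorem \ref{A} will be deduced from the following statement, the proof of which is given after a lemma.

\begin{prp}\label{taut}
Let $3n\le N$ and let $f$ be a word of length $k\le n$ with $\|f\|\le1$. Then there are words $(a_1,b_1,\ldots,a_k,b_k)$ and $g=(g_1,\ldots,g_k)$ so that
\[
\|(a_1,b_1,\ldots,a_k,b_k)\|\le1,\qquad \|g\|\rep\le1,\qquad |f_i-g_i|\le|a_i-b_i|\ \text{ for }i\le k.
\]
\end{prp}

\begin{lem}\label{constant}
Let $\|f\|\le1$ and prescribe places for blocks of new terms in $f$, the total length being finite and at most $N$. Then the new terms can be chosen to be constant on each block and so that the resulting word has norm at most one.
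\end{lem}

\begin{proof}
Let $F^0$ be any word of norm at most one obtained by such an insertion. Given $F^t$, delete the first term of every block and insert a new last term in every block, to obtain $F^{t+1}$ with $\|F^{t+1}\|\le1$. If $i$ and $i+1$ lie in the same block, then $F^{t+1}_i=F^t_{i+1}$. All terms are bounded by $p(e_1)$, so the $i$-th and $(i+1)$-th terms of $T^{-1}\sum_{t<T}F^t$ differ by at most $2p(e_1)/T$. Any limit point of these averages is as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{taut}]
\emph{Step 1: the tube.} Consider the words $(a_1,b_1,\ldots,a_k,b_k)$ of norm at most one for which each $f_i$ belongs to the closed interval $T_i$ with endpoints $a_i$ and $b_i$. They form a compact set, which is non-empty because we may insert a term after each $f_i$. Fix one that maximizes $\sum_i|a_i-b_i|$. We claim the following.
\begin{itemize}
\item[$(*)$] If $j_1<\cdots<j_r$ are in $[k]$ and $m_1,\ldots,m_r$ are positive integers with sum $n$, then there are $y_l\in T_{j_l}$ with $\|(y_1\one_{m_1},\ldots,y_r\one_{m_r})\|\le1$.
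\end{itemize}
Since $2k+n\le N$, Lemma \ref{constant} allows us to insert a constant block $y_l\one_{m_l}$ between $a_{j_l}$ and $b_{j_l}$ for every $l$. Suppose that $y_l\notin T_{j_l}$ for some $l$. Then one of the pairs $(a_{j_l},y_l)$ and $(y_l,b_{j_l})$ spans an interval strictly containing $T_{j_l}$. Keeping this pair and the other original pairs, and deleting everything else, we contradict maximality. Thus $y_l\in T_{j_l}$ for all $l$, and deleting the original terms proves $(*)$.

It now suffices to find $g\in T_1\times\cdots\times T_k$ with $\|g\|\rep\le1$.

\emph{Step 2: the intervals have a common point.} Let $\gamma$ be the common point of least modulus and put $g=\gamma\one_k$. If $\gamma=0$ there is nothing to prove. If $\gamma>0$, then $\gamma=\min T_j$ for some $j$. By $(*)$ there is $y\ge\gamma$ with $\|y\one_n\|\le1$, and so $\|g\|\rep=\|\gamma\one_n\|\le1$. The case $\gamma<0$ is symmetric.

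\emph{Step 3: the intervals have no common point.} Choose $g\in T_1\times\cdots\times T_k$ that minimizes $\sum_{i<k}|g_{i+1}-g_i|$. It is not constant. Fix $x\in\R^n$. Among the non-decreasing maps $\phi:[n]\to[k]$ that maximize $\langle g\circ\phi,x\rangle$, choose one with the fewest values. We must show that $\langle g\circ\phi,x\rangle\le p(x)$.

Let $j_1<\cdots<j_r$ be the values of $\phi$, and put
\[
m_l=\#\phi^{-1}(j_l),\qquad s_l=\sum_{i\in\phi^{-1}(j_l)}x_i.
\]
Let $P_l$ be the run of $g$ containing $j_l$. These runs are distinct, since otherwise two values of $\phi$ could be merged.

Suppose that $s_l>0$. At least one index of $[k]$ is adjacent to $P_l$, and moving the value $j_l$ to such an index keeps $\phi$ non-decreasing. By the maximality of $\phi$, the word $g$ is strictly smaller at these indices than on $P_l$. If $g_j>\min T_j$ held for all $j\in P_l$, then lowering $g$ slightly on $P_l$ would decrease its variation. Hence, after moving $j_l$ inside $P_l$, which does not change $g\circ\phi$, we may assume that $g_{j_l}=\min T_{j_l}$. In the same way, if $s_l<0$ we may assume that $g_{j_l}=\max T_{j_l}$.

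We have arranged that $s_lg_{j_l}\le s_ly$ for all $l$ and all $y\in T_{j_l}$. With $y_1,\ldots,y_r$ given by $(*)$,
\[
\langle g\circ\phi,x\rangle=\sum_{l=1}^rs_lg_{j_l}\le\sum_{l=1}^rs_ly_l=\big\langle(y_1\one_{m_1},\ldots,y_r\one_{m_r}),x\big\rangle\le p(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $n$ be finite. By Proposition \ref{taut} and Lemma \ref{differences}, every $f$ of length $n$ with $\|f\|\le1$ equals $g+h$ with $\|g\|\rep\le1$ and $\|h\|\sca\le2$. Now apply Lemma \ref{reduction}. If $n=N=\infty$, allow all finite lengths in the definitions of $\|\cdot\|\rep$ and $\|\cdot\|\sca$. The words constructed in Proposition \ref{taut} do not depend on $n$, so the same argument applies.

To see that $3$ is optimal, write $s_I(x)=\sum_{i\in I}x_i$ and define on $c_{00}(\N)$
\[
p(x)=\sup\big\{|s_I(x)|,\ |s_I(x)-2x_j|: I\text{ an interval},\ j\in I\big\}.
\]
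The unit vectors form a normalized, bimonotone and 1-spreading basis. It is conditional, because $p(\one_M)=M$ whereas $p(\sum_{i\le M}(-1)^ie_i)\le3$. Suppose that $u$ is 1-subsymmetric, $z$ is 1-convex block homogeneous, and $u,z\le p$ on $\R^{3M}$. Let $x=(-\one_M/M,\,1,\,-\one_M/M)$. Then $p(x)\ge3$, while
\begin{align*}
u(x)&\le u(e_1)+2u(\one_M)/M\le1+6/M,\\
z(x)&=z(-\one_M,\one_M,-\one_M)/M\le p(-\one_M,\one_M,-\one_M)/M\le1+2/M.
\end{align*}
Letting $M\to\infty$ completes the proof.
\end{proof}

\begin{rmk}
Let $n=N=\infty$. Lemma \ref{differences} and the unconditionality of $u$ give
\[
\tfrac12\,p\Big(\sum_ix_i(e_{2i}-e_{2i-1})\Big)\le u(x)\le p\Big(\sum_ix_i(e_{2i}-e_{2i-1})\Big).
\]
Thus $u$ is equivalent to the unconditional part of \cite{AMS}. For a conditional basis, the uniqueness statement in \cite[Remark 4.2]{AMS} then identifies $z$, up to equivalence, with the convex block homogeneous part.
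\end{rmk}

\section{Sequences with few spare terms}\label{range}

In this section we prove Theorems \ref{B} and \ref{C}, so again $K=1$. In both proofs a word is cut into pieces that are short enough for Proposition \ref{taut}, and the pieces are reassembled by means of the following observation.

\begin{rmk}\label{pieces}
Let $[n]$ be partitioned into $R$ intervals $I$ of length at most $m$, and let $g$ be the concatenation of words $g_I$, one for each interval. Then a reparametrization of $g$ of length $n$ is a concatenation of at most $2R$ words of length at most $m$, each of which is a reparametrization of a single $g_I$. Indeed, it suffices to take the common refinement of two partitions of $[n]$ into at most $R$ intervals. The same holds for scatterings.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{C}]
For $N\le2$ take $z=0$ and $u=\kappa^{-1}p(e_1)\|\cdot\|_\infty$. Otherwise put $n=N$ and $m=\lfloor N/3\rfloor$, and partition $[N]$ into $R\le5$ intervals of length at most $m$. Let $f$ have length $N$ and $\|f\|\le1$. Apply Proposition \ref{taut} and Lemma \ref{differences}, with $m$ in place of $n$, to write $f|_I=g_I+h_I$. The reparametrizations of $g_I$ of length at most $m$ have norm at most $1$, and the scatterings of $h_I$ of length at most $m$ have norm at most $2$.

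By the hypothesis on $p$, adding zeros at the two ends of a word multiplies its norm by at most $\kappa$. Remark \ref{pieces} therefore shows that the concatenations $g$ and $h$ satisfy $\|g\|\rep\le2R\kappa$ and $\|h\|\sca\le4R\kappa$. Lemma \ref{reduction} gives the constant $6R\kappa\le30\kappa$. The infinite sequence in the statement is the unit vector basis under $\max\{u,z\}$.
\end{proof}

Without a basis, zeros cannot be added at the ends. The remedy is to subtract a constant first.

\begin{proof}[Proof of Theorem \ref{B}]
We start with the upper bound. By Remark \ref{trivial} and Theorem \ref{A} we may assume that $4\le N<3n$. Put
\[
m=\min\{N-n,\lfloor N/4\rfloor\},\qquad R=\lceil n/m\rceil\le\max\Big\{\frac{N}{N-n},7\Big\},
\]
and partition $[n]$ into $R$ intervals of length at most $m$. Let $f$ have length $n$ and $\|f\|\le1$. By Lemma \ref{constant} there is $c\in\R$ with $\|(c\one_m,f)\|\le1$.

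For $k\le3m$ let $\mathcal B_k$ be the absolutely convex hull of
\[
\{w-c\one_k: w\in\R^k,\ \|(c\one_m,w)\|\le1\}.
\]
These sets are compact. Since $4m\le N$, they are stable under deletion and insertion. They are therefore the dual balls of a 1-spreading seminorm $p'$ on $\R^{3m}$. For $k\le m$ we have $n+k\le N$, and Lemma \ref{differences} gives two facts.
\begin{itemize}
\item[(a)] If $v\in\mathcal B_k$ is extended to length $n$ by zeros at its two ends, then the resulting word has norm at most $2$.
\item[(b)] If $(a_1,b_1,\ldots,a_k,b_k)\in\mathcal B_{2k}$, then $\|(a_i-b_i)_i\|\sca\le2$.
\end{itemize}
By convexity it is enough to check these for the generators. For (a) apply the lemma to $(c\one_k,w)$. For (b) apply it to $w$ and note that $c$ cancels.

Each word $(f-c\one_n)|_I$ lies in $\mathcal B_{\#I}$. By Proposition \ref{taut}, applied to $p'$ with $m$ in place of $n$, it equals $g_I+h_I$, where every reparametrization of $g_I$ of length $k\le m$ lies in $\mathcal B_k$ and, by (b), $\|h_I\|\sca\le2$. Concatenating, we obtain $f=c\one_n+g+h$ with $\|h\|\sca\le2R$. Remark \ref{pieces} and (a) give $\|g\|\rep\le4R$. Finally, again by (a),
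\[
\|c\one_n\|\rep=\|c\one_n\|\le\|f\|+\|f-c\one_n\|\le1+2R.
\]
Lemma \ref{reduction} yields $C_1(n,N)\le8R+1\le57N/(N-n)$.

For the lower bound let $p(x)=\min_{t\in\R}\|x-t\one_N\|_1$, which is invariant under permutations. Then $p(\one_n)\le N-n$. Let $x=(1,-1,\ldots,1,-1)$ have length $2\lfloor n/2\rfloor$. Since $x$ is orthogonal to $\one_N$, we have $p(x)\ge\langle x,x\rangle\ge n-1$. If $u$ is 1-subsymmetric, $z$ is 1-convex block homogeneous, and $u,z\le p$ on $\R^n$, then
\[
u(x)\le u(\one_n)\le N-n,\qquad z(x)\le nz(e_1)=z(\one_n)\le N-n.
\]
Hence $C_1(n,N)\ge\max\{1,\frac{n-1}{N-n}\}\ge\frac{N-1}{2(N-n)}\ge\frac{N}{4(N-n)}$.
\end{proof}

\begin{rmk}
Adding a small multiple of the $\ell_1$-norm to $p$ shows that the lower bound also holds for norms. The example shows as well that the constant $3$ requires $N\ge(4n-1)/3$. We do not know the least $N$ for which $C_1(n,N)\le3$.
\end{rmk}

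\section{Isomorphically spreading sequences}\label{iso}

The proofs of Lemma \ref{constant} and Proposition \ref{taut} rely on insertions being free of cost. When $K>1$ only boundedly many can be afforded, and we replace the extremal argument by an induction on scales. Throughout this section $X\lesssim Y$ means that $X\le AY$ with $A$ depending only on $K$.

\begin{prp}\label{scales}
Let $q\ge2$ and $D\ge1$ be integers, $n=q^D$, and $N\ge5q^2n$. Then $C_K(n,N)\le A^D$, where $A$ depends only on $K$.
\end{prp}

The substitute for Lemma \ref{constant} is a finite and dual form of the averaging theorem \cite[Theorem 2.8]{FOSZ}. The shifting idea in the proof comes from there.

\begin{lem}\label{average}
Let $F$ be a word of length $k\le N/2$, and let $EF$ be obtained by averaging $F$ on each member of a partition of $[k]$ into intervals. Then $\|EF\|\le3K^2\|F\|$.
\end{lem}

\begin{proof}
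The word $EF$ is an average of words obtained by shifting $F$ cyclically on each interval. Fix one of them, and suppose that on a given interval it changes $(V,W)$ into $(W,V)$. Insert terms, on all intervals at once, to obtain $(X,V,W,Y)$, where $X$ is as long as $W$ and $Y$ is as long as $V$. The identity
\[
(W,V)=(W,Y)+(X,V)-(X,Y)
\]
expresses the shifted word through three subwords of the enlarged one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{scales}]
Put $L=2q^2$, so that $2(L+1)n\le N$, and $\mu_d=q^{D-d}$. We prove the following by induction on $d=0,\ldots,D$, with $A_0=1$ and $A_d\lesssim A_{d-1}+1$.
\begin{itemize}
\item[$(S_d)$] Every word $v$ of length at most $q^d$ with $\|v^{[\mu_d]}\|\le1$ equals $g+h$, where $\|g\|\rep\le A_d$ and $\|h^{[\mu_d]}\|\sca\le A_d$.
\end{itemize}
The proposition follows from $(S_D)$ and Lemma \ref{reduction}. For $(S_0)$ take $g=v$. Let $d\ge1$, let $\mu=\mu_d$, and let $v$ be as in $(S_d)$, of length $r$.

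\emph{Step 1: gaining room.} For all $i\le r$ and $t\le\mu$, insert terms $y_{i,t,1},\ldots,y_{i,t,L}$ after the $t$-th copy of $v_i$ in $v^{[\mu]}$. Let $w_i$ be the average of $y_{i,t,s}$ over $t$ and $s$. Then
\begin{equation}\label{room}
\|w^{[L\mu]}\|\lesssim1\qquad\text{and}\qquad\|(v-w)^{[\mu]}\|\sca\lesssim1.
\end{equation}
The first estimate follows by deleting the old terms and applying Lemma \ref{average}. For the second, Lemma \ref{differences} gives $\|(v_i-y_{i,t,s})_{i,t}\|\sca\lesssim1$ for each fixed $s$. Shifting the index $t$ cyclically produces a sum of two scatterings of this word. It remains to average over the shifts and over $s$.

\emph{Step 2: words with few runs.} Let $\eta$ be the least number for which $[r]$ can be partitioned into at most $q^{d-1}$ intervals, each of length at most $2q$, on each of which $w$ has oscillation at most $\eta$. We claim that
\begin{itemize}
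\item[$(**)$] $\|G\|\lesssim1$ for every word $G$ of length $n$ with $\|G\|_\infty\le\eta$ that has at most $q^{d-1}$ non-zero runs.
\end{itemize}
We may assume that $\eta>0$. Partition $[r]$ from left to right, making each interval as long as possible subject to having length at most $2q$ and oscillation less than $\eta$. This produces more than $q^{d-1}$ intervals. At most half of the first $q^{d-1}$ have length $2q$. Each of the others, together with the next index, contains two terms of $w$ at distance at least $\eta$. Using every second such interval, we find $\rho\ge q^{d-1}/4$ pairs $i_1<j_1<\cdots<i_\rho<j_\rho$ with $|w_{i_l}-w_{j_l}|\ge\eta$.

The non-zero runs of $G$ can be cut into at most $q^{d-1}+n/(q\mu)\le8\rho$ pieces of length at most $q\mu\le L\mu$. So $G$ is a sum of eight words, each consisting of at most $\rho$ such pieces and of zeros. To each of them apply Lemma \ref{differences}, with $F$ a subword of $w^{[L\mu]}$ made of suitably many copies of the terms $w_{i_l}$ and $w_{j_l}$. This proves $(**)$.

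\emph{Step 3: the coarse part.} Fix a partition $(I_l)_l$ as in the definition of $\eta$. Let $v'_l$ be the average of $w$ on $I_l$, and let $\bar w$ be the word equal to $v'_l$ on $I_l$. By \eqref{room} and Lemma \ref{average}, $\|\bar w^{[L\mu]}\|\lesssim1$. Since $\mu_{d-1}=q\mu\le L\mu$, deletion gives $\|(v')^{[\mu_{d-1}]}\|\lesssim1$. Apply $(S_{d-1})$ to write $v'=g'+h'$, and let $\bar g$ and $\bar h$ be equal on $I_l$ to $g'_l$ and $h'_l$ respectively. Then $\bar g$ is a reparametrization of $g'$. Also, $\bar h^{[\mu]}$ is a subword of $(h')^{[2q\mu]}$, which is a sum of two scatterings of $(h')^{[q\mu]}$. Thus
\[
\bar w=\bar g+\bar h,\qquad\|\bar g\|\rep\lesssim A_{d-1},\qquad\|\bar h^{[\mu]}\|\sca\lesssim A_{d-1}.
\]

\emph{Step 4: the fine part.} We show that $\|w-\bar w\|\rep\lesssim1$. Let $\phi:[n]\to[r]$ be non-decreasing. Call $I_l$ \emph{heavy} if $\#\phi^{-1}(I_l)>L\mu$, and \emph{light} otherwise. Write $(w-\bar w)\circ\phi=G_1+G_2$, where $G_1$ and $G_2$ are supported on the preimages of the heavy and of the light intervals respectively.

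There are at most $n/(L\mu)=q^{d-2}/2$ heavy intervals, so $G_1$ has at most $q^{d-1}$ non-zero runs. As $\|G_1\|_\infty\le\eta$, we obtain $\|G_1\|\lesssim1$ from $(**)$.

Next, delete from $w^{[L\mu]}$ the portion corresponding to each heavy $I_l$, and insert $\#\phi^{-1}(I_l)$ terms in its place. The resulting word $F$ has length at most $(L+1)n$, and $\|F\|\lesssim1$. Let $E$ average over the portion corresponding to each light interval and fix the inserted terms. The map $\phi$ takes each value in a light interval at most $L\mu$ times, so $G_2$ is a subword of $F-EF$. By Lemma \ref{average}, $\|G_2\|\lesssim1$.

Now $(S_d)$ holds with $g=\bar g+(w-\bar w)$ and $h=\bar h+(v-w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D} (i)]
Fix $D\ge4/\e$ and let $q=\lceil n^{1/D}\rceil$. Then $n\le q^D$, and $5q^{D+2}\le n^{1+\e}$ for all large $n$. For these $n$ apply Proposition \ref{scales} and restrict to $\R^n$. The case $n=1$ is trivial, and the finitely many remaining values are covered by Remark \ref{trivial}.
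\end{proof}

\section{Almost spreading bases that do not decompose}\label{example}

The example for Theorem \ref{D} (ii) is built from many words, none of which can imitate another under reparametrization. The devices used to find them, namely oscillation at widely separated scales and concatenation along a code, are familiar from the construction of deletion codes (see \cite{BGH}). In this section the $i$-th term of a word $w$ is written $w(i)$.

\begin{lem}\label{words}
Let $0<\e<1$. There is $B$ such that for all large $M$ there are words $w_1,\ldots,w_M$ of a common length $\ell\le M^{B\log^*M}$ with the following properties. All terms have modulus in $[1/B,1]$, each word has at most $\ell/M$ runs, and
\[
\Big|\sum_{i\in J}\frac{w_{j'}(\phi(i))}{w_j(i)}\Big|\le\e\,\#J+\frac{\ell}{M^2}
\]
whenever $j\ne j'$, $J\subset[\ell]$ is an interval, and $\phi:J\to[\ell]$ is non-decreasing.
\end{lem}

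\begin{proof}
For $\gamma\le1$, say that a family of words of length $\ell$ has \emph{type} $(\gamma,\delta)$ if all sums as above are bounded in modulus by $\gamma\#J+\delta\ell$ when $j\ne j'$, and by $\#J+\delta\ell$ when $j=j'$. Splitting $J$ into residue classes modulo $\mu$ shows that
\begin{equation}\label{stretch}
\text{replacing every $w_j$ by $w_j^{[\mu]}$ preserves the type.}
\end{equation}
Let $T$ be a large integer depending only on $\e$, and put $B_0=(2/\e)^T$ and $Q=M^3$.

For $j\le T$ let $w_j$ have length $Q^T$ and consist of $Q^j$ runs of equal length, with values alternately $\pm(\e/2)^j$. If $j'>j$, each summand has modulus at most $\e/2$, and if $j'=j$ it has modulus one. If $j'<j$, then $w_{j'}\circ\phi$ has at most $Q^{j-1}$ runs, and the sum over each of them has modulus at most $B_0Q^{T-j}$. So this family has type $(\e/2,B_0/Q)$.

We now enlarge the family. Suppose that we have $U\ge T$ words of length $\ell$ and type $(\gamma,\delta)$. Put $s=\lfloor\sqrt U\rfloor$ and $\theta=2/\log_2s$. Form $s$ disjoint groups of $s$ words, and consider the $s^s$ sets that contain one word from each group. Any one of these sets shares $\theta s$ or more members with at most $2^ss^{s-\theta s}=2^{-s}s^s$ of them. We may therefore choose greedily $2^s$ sets, any two of which share fewer than $\theta s$ members. For each chosen set $S$, let $w_S$ be the concatenation of the members of $S$, repeated periodically $Q$ times. It has length $\ell'=Qs\ell$.

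Consider a sum with $w_{S'}\circ\phi$ in the numerator and $w_S$ in the denominator. Cut $J$ into at most $2Qs$ intervals, each lying in one constituent of $w_S$ and mapped by $\phi$ into one constituent of $w_{S'}$. The error terms $\delta\ell$ add up to at most $2\delta\ell'$. If $S\ne S'$, the two constituents can be the same member of the family only on a part of $J$ of size at most $\theta(\#J+s\ell)\le\theta\#J+\ell'/Q$. Hence the $2^s$ new words have type $(\gamma+\theta,\,2\delta+1/Q)$, provided that $\gamma+\theta\le1$.

Iterate this, starting from $U_0=T$, so that $U_{k+1}=2^{\lfloor\sqrt{U_k}\rfloor}$. If $T$ is large enough, the corresponding numbers $\theta$ have sum at most $\e/2$, and $U_{k+2}\ge2^{U_k}$ for all $k$. Stop at the first $k$ with $U_k\ge M$, so that $k\le2\log^*M$. For large $M$ the final value of $\delta$ is at most $2^k(B_0+1)/Q\le M^{-2}$. Each step multiplies the length by at most $M^4$. Finally, keep $M$ of the words and apply \eqref{stretch} with $\mu=M$ to obtain the bound on the number of runs. The resulting length is at most $M^{3T+1+8\log^*M}$.
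\end{proof}

\begin{proof}[Proof of Theorem \ref{D} (ii)]
Fix $0<\e<1/(2C)$, take $B$ from Lemma \ref{words}, and choose $R\in\N$ with $K^{-R}B\le\e$. Let $L$ be a large integer and $M=L^{2R+1}$. Take $w_1,\ldots,w_M$ and $\ell$ from the lemma, and put
\[
n=M\ell,\qquad N=Ln.
\]
Since $M\le n\le M^{1+B\log^*M}$, we have $L\ge n^{c/\log^*n}$ with $c>0$ independent of $L$.

\emph{The norm.} For $r\ge0$ let $\mathcal A_r$ consist of the words $F=(F_0,F_1,\ldots,F_{M+1})$ of length at most $N$ whose pieces, which may be empty, can be labelled \emph{dense} or \emph{sparse} so that the following hold.
\begin{itemize}
\item[(a)] If $F_j$ is dense, then $1\le j\le M$ and $F_j$ is a reparametrization of $w_j$ of length at most $L^{2r}\ell$.
\item[(b)] The sparse pieces have terms in $[-1,1]$, and together they have at most $rn/L$ non-zero terms.
\end{itemize}
For $x\in\R^N$ define
\[
p(x)=\sup\{K^{-r}|\langle F,x\rangle|: r\ge0,\ F\in\mathcal A_r\text{ of length }N\}.
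\]
The set $\mathcal A_1$ contains the unit vectors, so $p$ is a norm. It is bimonotone, because zeros at the two ends can be assigned to $F_0$ and $F_{M+1}$.

Each $\mathcal A_r$ is closed under deletion. To see that $p$ is $K$-spreading, it therefore suffices to show that any prescribed insertion in $F\in\mathcal A_r$, up to length $N$, can be carried out within $\mathcal A_{r+1}$. Attach each new place to an adjacent non-empty piece, and fill the sparse pieces with zeros. If a dense piece has new length at most $L^{2r+2}\ell$, fill it by repeating adjacent terms. Otherwise fill it with zeros and relabel it as sparse. In a relabelled piece the proportion of non-zero terms is less than $L^{-2}$. Hence at most $N/L^2=n/L$ non-zero terms are added to the sparse pieces, as required.

\emph{The vector.} Let $x_j$ be the word with terms $1/w_j(i)$, and let $x=(x_1,\ldots,x_M)\in\R^n$. Testing against $(w_1,\ldots,w_M,0,\ldots,0)\in\mathcal A_0$ gives $p(x)\ge n$. Suppose that $u$ is 1-subsymmetric, $z$ is 1-convex block homogeneous, and $u,z\le p$ on $\R^n$. We show that $u(x),z(x)\le2\e n$ when $L$ is large, which will finish the proof.

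Both estimates concern vectors $y\in\R^n$ with $\|y\|_\infty\le B$. For such a vector, the values $r>R$ contribute at most $K^{-R}Bn\le\e n$ to the supremum defining $p(y)$. So we need only consider $F\in\mathcal A_r$ with $r\le R$. The sparse pieces of such an $F$ contribute at most $BRn/L$ to $|\langle F,y\rangle|$.

First let $y(i)=(-1)^ix(i)$, so that $u(x)=u(y)\le p(y)$. The word $x$ has at most $\ell$ runs, and so do the dense pieces of $F$ together. The part of $[n]$ covered by dense pieces thus splits into at most $2\ell$ intervals on which both $F$ and $x$ are constant. Each of them contributes at most $B$, so
\[
|\langle F,y\rangle|\le BRn/L+2Bn/M.
\]
It follows that $u(x)\le\e n$ for large $L$.

Next let $y=x_j^{[M]}\in\R^n$. If $F_j$ is dense, it has length at most $L^{2R}\ell=n/L$ and contributes at most $Bn/L$. By Lemma \ref{words} and the argument for \eqref{stretch}, any other dense piece contributes at most $\e\#J+n/M^2$, where $J$ is the part of $[n]$ that it occupies. Therefore
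\[
|\langle F,y\rangle|\le BRn/L+Bn/L+\e n+n/M,
\]
and $p(x_j^{[M]})\le2\e n$ for large $L$. Convex block homogeneity now yields
\[
z(x)\le\sum_{j=1}^Mz(x_j)=\frac1M\sum_{j=1}^Mz\big(x_j^{[M]}\big)\le2\e n.\qedhere
\]
\end{proof}

\begin{cor}\label{norenorm}
For every $\delta>0$ and $\lambda\ge1$ there are $n$ and a bimonotone $(1+\delta)$-spreading norm $p$ on $\R^n$ such that no 1-spreading norm $p'$ on $\R^n$ satisfies $p'\le p\le\lambda p'$.
\end{cor}

\begin{proof}
Apply Theorem \ref{D} (ii) with $K=1+\delta$ and $C=30\lambda^2$, and restrict the norm to $\R^n$. For a norm $p'$ as in the statement, the projections onto intervals would have norm at most $\lambda$. By Theorem \ref{C}, $p$ would then be $30\lambda^2$-decomposable on $\R^n$.
\end{proof}

Theorem \ref{D} leaves a narrow range of lengths undecided.

\begin{prb}
Let $K>1$. Is there $A>0$ such that $C_K(n,N)$ is bounded over all $n\ge2$ and $N\ge n^{1+A/\log^*n}$?
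\end{prb}

\end{document}
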